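# Eternal waves and infinite time blowup for reaction-diffusion equations on negatively curved manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u^m+u^p$, $1<p<m$, on Cartan–Hadamard manifolds of pinched negative curvature, where large solutions are known to blow up in infinite time. We determine how this blowup takes place. To each point at infinity we attach an eternal solution with a sharp front. Along every geodesic ray, every nontrivial compactly supported solution converges exponentially fast to the eternal solution coming from the opposite end of the geodesic, up to a time shift that depends continuously on the direction. The free boundary converges as well. No symmetry or periodicity is assumed. On universal covers of compact manifolds we deduce that $u\sim(\Lambda t)^{1/(m-p)}$, with $\Lambda$ independent of the datum. On the hyperbolic space we obtain a description valid in the whole space, in which the datum survives only through a bounded harmonic function.

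## 1. Introduction

Let $M$ be a Cartan–Hadamard manifold of dimension $N\ge2$ whose sectional curvatures satisfy
$$-\kappa^2\le \sec\le-1. \tag{1.1}$$
Any negative upper bound can be reduced to $-1$ by scaling. We consider the problem
$$\begin{cases}u_t=\Delta u^m+u^p&\text{in }M\times(0,+\infty),\\ u=u_0&\text{in }M\times\{0\}.\end{cases}\tag{1.2}$$
Throughout the paper $1<p<m$, and $u_0$ is continuous, nonnegative, compactly supported and not identically zero. We set
$$\alpha:=\frac1{m-p},\qquad\text{so that }\ \alpha(m-1)>1 .$$

In $\mathbb R^N$ all such solutions blow up in finite time [SGKM]. Negative curvature strengthens porous medium diffusion [V2], and this changes the outcome. Grillo, Muratori and Punzo [GMuP] proved global existence for $p\le(m+1)/2$. They also showed that large solutions grow at least like $t^a$, for each $a<1/(m-1)$. Grillo, Meglioli and Punzo [GMP] then obtained global existence for all $p<m$ and $L^m$ data, with an exponential bound on the $L^\infty$ norm. They deduced infinite time blowup for large data, and asked whether small data behave differently. These works do not identify the speed of the free boundary or a limiting shape, even on the hyperbolic space $\mathbb H^N$.

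More is known for reactions with a bounded stable state. For linear diffusion on $\mathbb H^N$, Matano, Punzo and Tesei [MPT] studied spreading and horospherical waves. González, Gonzálvez and Quirós [GGQ] proved convergence in shape for symmetric Fisher–KPP solutions, and Hu [Hu] treated periodic reactions. In $\mathbb R^N$, convergence to sharp porous medium waves is proved in [DQZ, Ga], and direction-dependent shifts appear in [RRR]. In all these settings there is a travelling or pulsating wave to compare with. Under (1.1) alone no such wave is available, and our solutions are unbounded behind the front.

### 1.1. Qualitative statements of main results in variable curvature

- Every solution, however small its datum, has a front of bounded width, and grows like $(t-T_u(x))^\alpha$ after the time $T_u(x)$ at which the front reaches $x$. See Theorem 2.2.
- Each point $\xi$ at infinity carries an eternal solution $W_\xi$, and these solutions describe the front of *every* solution with exponentially small error. This is our main result, Theorem 2.3.
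- If $M$ covers a compact manifold, blowup obeys an exact law that does not depend on the datum. See Theorem 2.4.

The $W_\xi$ are unbounded analogues of the transition fronts of Berestycki and Hamel [BHa]. Their construction is a nonlinear parabolic counterpart of the description of the Martin boundary by Anderson and Schoen [AS] and Ancona [An], with the arrival time in place of minus the logarithm of the Green function. We borrow the averaging of Lipschitz functions from [AS]. Squeezing a solution between two time translates of another goes back to Chen [Ch], and our treatment of tails in the oscillation estimate follows an idea of Silvestre [Si].

### 1.2. Qualitative statements of main results on the hyperbolic space

On $\mathbb H^N$ all the $W_\xi$ come from one travelling wave, with speed $c_*$. The front lies at distance $c_*t+\mathfrak h(\theta)+o(1)$ in the direction $\theta$. Unlike in [DQZ, RRR], its position has no logarithmic correction. The harmonic extension of $\mathfrak h$ then governs the solution in the interior, see Theorem 2.5. Related profile equations have been studied by ODE methods in [GK, ILS]. Here the wave is obtained from the evolution itself.

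### 1.3. On some open problems

By comparison, our lower bound extends to all nontrivial nonnegative data. So, under (1.1), all nontrivial solutions constructed in [GMP] blow up in infinite time. We leave the following questions open.

- Which data without compact support are attracted by the $W_\xi$?
- Which functions $\mathfrak h$ occur?

### 1.4. Organization of the paper

Section 2 contains the statements and Section 3 the barriers. Section 4 locates the front up to a bounded error. Section 5 proves the key estimate, which says that the front forgets the datum exponentially fast. The proofs are completed in Sections 6 and 7.

## 2. Preliminaries and statement of main results

We fix $o\in M$. We write $d$ for the distance, $\mu$ for the volume, $[x,y]$ for geodesic segments and $\partial_\infty M$ for the sphere at infinity.

**Definition 2.1.** A *solution* of the equation is a continuous function $u\ge0$, with $\nabla u^m\in L^2_{\rm loc}$, that satisfies it in distributions. It is *eternal* if it is defined on $M\times\mathbb R$. A solution to (1.2) is moreover continuous up to $t=0$, equals $u_0$ there, and has compact support in $M\times[0,T]$ for every $T$.

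Problem (1.2) has exactly one solution. This follows from the Dirichlet theory on large balls [ACP, GMuP] and the supersolution (3.4) below. We extend $u$ by zero for $t<0$, and define its *arrival time*
$$T_u(x):=\inf\{t\ge0:\ u(x,t)\ge1\}.$$

**Theorem 2.2.** *Assume (1.1), and let $u$ solve (1.2). There is $C>0$ such that, for all $x\in M$ and $t\ge0$,*
$$C^{-1}\,(t-T_u(x)-C)_+^\alpha\le u(x,t)\le C\,(t-T_u(x)+C)_+^\alpha .\tag{2.1}$$
*Moreover, whenever $y\in[o,z]$,*
$$C^{-1}d(y,z)-C\le T_u(z)-T_u(y)\le C\,d(y,z)+C .\tag{2.2}$$

For a unit vector $\theta$ at $o$, let $\Gamma_\theta(r):=\exp_o(r\theta)$ for $r\in\mathbb R$, and $\xi(\theta):=\Gamma_\theta(-\infty)$. Let $\Omega(\theta,r)$ be the set of points whose nearest point on $\Gamma_\theta$ has parameter at least $r$.

**Theorem 2.3.** *Assume (1.1). There are eternal solutions $W_\xi$, $\xi\in\partial_\infty M$, with the following properties. They are nondecreasing in time, depend continuously on $\xi$, and satisfy $W_\xi(o,0)=1$. They obey (2.1) on $M\times\mathbb R$ with a continuous function $T_\xi$ in place of $T_u$.*

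*(i) Let $y_n\to\xi$ and $\eta\in(0,1)$. Let $u_n$ be solutions whose data lie between $\eta\mathbf 1_{B(y_n,\eta)}$ and $\eta^{-1}\mathbf 1_{B(y_n,1/\eta)}$. Then*
$$u_n(x,t+T_{u_n}(o))\to W_\xi(x,t)\quad\text{locally uniformly in }M\times\mathbb R .$$

*(ii) For every solution $u$ to (1.2) there is a continuous function $\tau_u$ on the unit sphere such that, for each $R>0$ and suitable $C,\gamma>0$,*
$$|u(x,t)-W_{\xi(\theta)}(x,t+\tau_u(\theta))|\le Ce^{-\gamma r}\tag{2.3}$$
*for all $\theta$, $r\ge0$, $x\in\Omega(\theta,r)$ and $0\le t\le T_u(x)+R$.*

*(iii) For suitable $C,\gamma>0$, let $r\ge C$, $x\in\Omega(\theta,r)$ and $t\ge0$. If one of $u(\cdot,t)$ and $W_{\xi(\theta)}(\cdot,t+\tau_u(\theta))$ is positive at $x$, then the other is positive somewhere in $B(x,Ce^{-\gamma r})$.*

By (i), the family $\{W_\xi\}$ is determined by $M$, $o$, $m$ and $p$.

**Theorem 2.4.** *Assume in addition that $M$ is the universal cover of a compact manifold. There is $\Lambda=\Lambda(M,m,p)>0$ such that every solution to (1.2) satisfies*
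$$\frac{u(x,t)^{m-p}}{t-T_u(x)}\longrightarrow\Lambda\qquad\text{uniformly as }\ t-T_u(x)\to+\infty .$$
*In particular $\|u(t)\|_\infty\sim(\Lambda t)^\alpha$, and $u(x,t)\sim(\Lambda t)^\alpha$ locally uniformly.*

### 2.1. Reaction-diffusion equations on the hyperbolic space

Let $\varrho$ be the smooth radial function on $\mathbb H^N$ with $\Delta\varrho=N-1$ and $\varrho-d(o,\cdot)\to0$ at infinity.

**Theorem 2.5.** *There is exactly one pair $(c_*,W)$, with $c_*>0$ and $W$ continuous and nonincreasing, such that*
$$(W^m)''+(N-1)(W^m)'+c_*W'+W^p=0\quad\text{in }\mathcal D'(\mathbb R),\tag{2.4}$$
*$W$ vanishes exactly on $[0,+\infty)$, and $W(z)\asymp|z|^\alpha$ as $z\to-\infty$.*

*Let $u$ solve (1.2) on $\mathbb H^N$. There are a harmonic function $\mathcal H$, with Hölder continuous boundary values $\mathfrak h$, and a function $\varepsilon(t)\to0$, such that for large $t$*
$$W\big(\varrho-\mathcal H-c_*t+\varepsilon(t)\big)\le u(\cdot,t)\le W\big(\varrho-\mathcal H-c_*t-\varepsilon(t)\big)\quad\text{in all of }\mathbb H^N.\tag{2.5}$$
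*In particular, locally uniformly and with $C_*=C_*(m,p,N)$,*
$$u(x,t)^{m-p}=\frac{m-p}{m(N-1)}\Big[c_*t+\frac{p\,\log t}{(m-p)(N-1)}+\mathcal H(x)-\varrho(x)\Big]+C_*+o(1).\tag{2.6}$$

The dependence on the direction cannot be removed: $\mathfrak h$ is nonconstant already for data that are radial about a point other than $o$.

## 3. Auxiliary results

Constants are called *structural* if they depend only on $m,p,N,\kappa$. The letters $c,C$ denote positive constants, structural unless otherwise indicated.

Let $\Gamma$ be a geodesic segment, ray or line, $\pi$ the nearest point projection onto $\Gamma$, and $d_\Gamma$ the distance from $\Gamma$. We use the following consequences of (1.1) and of comparison geometry, see [BH].

- **(G1)** The map $\pi$ is 1-Lipschitz, and its local Lipschitz constant at $z$ is at most $2e^{-d_\Gamma(z)}$.
- **(G2)** Each side of a geodesic triangle lies within distance $C$ of the union of the other two. If $y\in\Gamma$, then $[y,z]$ passes within distance $C$ of $\pi z$.
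- **(G3)** The function $\rho_y:=\log\cosh d(y,\cdot)$ is smooth, $|\nabla\rho_y|\le1$ and $1\le\Delta\rho_y\le C$.

We also use three standard analytic facts. Their constants are uniform on $M$, because $M$ has harmonic charts with uniform $C^{1,\nu}$ bounds [JK].

- **(F1)** The comparison principle holds in bounded cylinders. Two solutions satisfy Kato's inequality $\partial_t(u_1-u_2)_+\le\Delta(u_1^m-u_2^m)_++(u_1^p-u_2^p)_+$. See [ACP, V1].
- **(F2)** A solution bounded by $K$ in $B(x,2)\times(t-1,t]$ is Hölder continuous in $B(x,1)\times[t-\frac12,t]$, with exponent and norm depending on $K$ [DF]. It is smooth where it is positive. If also $u(x,t)\ge\delta$, Schauder estimates bound $u_t$ and $\Delta u^m$ near $(x,t)$ in terms of $K$ and $\delta$.
- **(F3)** Consider $Z_t=a\Delta Z+bZ$, with $a$, $1/a$, $b$ bounded and $a>0$. Nonnegative solutions obey the parabolic Harnack inequality. Any solution satisfies $\sup_{Q'}Z_+\le C\int_QZ_+$, where $Q'$ is a smaller concentric cylinder with the same top as $Q$. See [Li].

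For $y\in M$, take $\Gamma=[o,y]$ and put $\sigma_y(z):=d(y,\pi z)$.

**Lemma 3.1.** *There is a smooth superharmonic function $q_y$ with $|q_y-\sigma_y|\le C$ and $|\nabla q_y|\le Ce^{-d_\Gamma/2}$.*

*Proof.* Let $\chi\ge0$ be smooth, equal to $1$ near $0$ and supported in $[0,1)$. Define
$$\tilde\sigma(z):=\frac{\int\chi(d(z,z'))\,\sigma_y(z')\,d\mu(z')}{\int\chi(d(z,z'))\,d\mu(z')}.\tag{3.1}$$
By (G1), $\sigma_y$ oscillates by at most $Ce^{-d_\Gamma(z)}$ on $B(z,1)$. Subtracting $\sigma_y(z)$ before differentiating, we get
$$|\tilde\sigma-\sigma_y|+|\nabla\tilde\sigma|+|\Delta\tilde\sigma|\le Ce^{-d_\Gamma}.$$
Let $y_k$ be the points of $\Gamma$ at integer distance from $y$, and $g:=\sum_ke^{-\rho_{y_k}/2}$. By (G2), $g\asymp e^{-d_\Gamma/2}$. By (G3), $|\nabla g|\le g/2$ and $\Delta g\le-g/4$. Take $q_y=\tilde\sigma+Cg$ with $C$ large. ∎

For $A\ge1$, the function $f=f_{y,A}:=\rho_y-Aq_y$ therefore satisfies
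$$\Delta f\ge1,\quad|\nabla f|\le1+CAe^{-d_\Gamma/2},\quad|f-d(y,\cdot)+A\sigma_y|\le CA,\quad f\le d_\Gamma+CA.\tag{3.2}$$

All our barriers use one profile $\Theta$. It vanishes on $(-\infty,0]$, and on $(0,\infty)$ it is the positive solution of $(\Theta^m)'=\Theta+\Theta^p$ with $\Theta(0)=0$. We have $\Theta(s)^{m-1}\asymp s$ for $0<s\le1$, and $cs_+^\alpha\le\Theta(s)\le C(1+s_+)^\alpha$. If $w=\Theta(\phi)$, then
$$w_t-\Delta w^m-w^p=\Theta'(\phi)\Big\{\phi_t-(1+pw^{p-1})|\nabla\phi|^2-mw^{m-1}\Big(\Delta\phi+\frac{w^{p-1}}{1+w^{p-1}}\Big)\Big\}.\tag{3.3}$$
Since $\Theta$ and $(\Theta^m)'$ are locally absolutely continuous, this holds in distributions across any regular level set $\{\phi=0\}$.

In the next lemma it is essential that $c_1$ does not depend on $A$.

**Lemma 3.2.** *There is a structural $c_1>0$, and for each $A\ge1$ there is $s_A>0$, with the following property. Let $U$ solve (1.2), be nondecreasing in time, and satisfy $U(\cdot,0)\le1$. If $U(\cdot,t_0)$ vanishes outside $\{f_{y,A}\le s\}$ for some $s,t_0\ge0$, then*
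$$U(x,t)\le\Theta\big(2[c_1(t-t_0)_++s+s_A-f_{y,A}(x)]\big)\quad\text{for all }x,t.$$

*Proof.* Let $\phi=2[c_1(t-t_0)+s'-f]$. The bracket in (3.3) is at least
$$2c_1+mw^{m-1}-4(1+pw^{p-1})|\nabla f|^2 .$$
Since $p<m$, we can fix $c_1$ so that this is nonnegative wherever $|\nabla f|\le2$. We can also fix $w_A\ge1$ so that $mw^{m-1}>4(1+pw^{p-1})\sup|\nabla f|^2$ for $w\ge w_A$.

By (3.2), $|\nabla f|>2$ forces $f\le C_A$ for some $C_A>0$. Choose $s_A$ with $\Theta(2(s_A-C_A))\ge w_A$. For $s'\ge s_A$, the function $w$ is then a supersolution for $t\ge t_0$. Moreover $\Delta w^m+w^p<0$ wherever $w\ge w_A$.

Let $s'$ be the least number $\ge s+s_A$ for which $U\le w$ at time $t_0$. If $s'>s+s_A$, the two functions touch at a point of $\{f\le s\}$, where $w>w_A$. For $t_0=0$ this contradicts $U(\cdot,0)\le1$. For $t_0>0$ it gives $U_t\le\Delta w^m+w^p<0$ at that point, which is also impossible. So $s'=s+s_A$. Comparison and monotonicity in time conclude the proof. ∎

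The same computation shows that, for every $s$,
$$\Theta\big(2[c_1t+s-\rho_o]\big)\quad\text{is a supersolution.}\tag{3.4}$$

**Lemma 3.3.** *For $\eta\in(0,\frac12]$ and $y\in M$ there is a subsolution $w$, radial about $y$, such that $w(\cdot,0)\le\eta\mathbf 1_{B(y,2\eta)}$, the function $w(\cdot,0)$ is a stationary subsolution, and*
$$w(x,t)\ge c_\eta\big(t-C_\eta(1+d(x,y))\big)_+^\alpha .$$

*Proof.* Let $r_\eta=(\eta^2+d(y,\cdot)^2)^{1/2}$, so that $\Delta r_\eta\le b:=C/\eta$. Take $w=\Theta(\phi)$ with $\phi=\epsilon(vt+2\eta-r_\eta)$. The bracket in (3.3) is at most
$$\epsilon v-\epsilon^2|\nabla r_\eta|^2+mw^{m-1}\Big(\epsilon b-\frac{w^{p-1}}{1+w^{p-1}}\Big).$$
Fix $k>0$ so small that $mkb\le\frac14$ and that $w^{m-1}\le k\epsilon$ implies $\phi\le\epsilon\eta/2$.

Where $w^{m-1}\le k\epsilon$ we have $r_\eta\ge3\eta/2$, hence $|\nabla r_\eta|^2\ge\frac12$. There the bracket is at most $\epsilon v-\epsilon^2/4$. Where $w^{m-1}\ge k\epsilon$, the last fraction exceeds $2\epsilon b$ if $\epsilon$ is small, because $p<m$. There the bracket is at most $\epsilon v-mkb\epsilon^2$. So both $v=mkb\epsilon$ and $v=0$ give subsolutions. Finally take $\epsilon$ so small that $\Theta(\epsilon\eta)\le\eta$. ∎

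**Lemma 3.4.** *For each $\ell>0$ there is $c_\ell>0$ with the following property. Let $0<r\le1$. If a solution satisfies $u^{m-1}\le c_\ell r^2$ in $B(z,r)\times[0,\ell]$ and $u(\cdot,0)=0$ in $B(z,r)$, then $u(z,\ell)=0$.*

*Proof.* Take $\phi=kr\big(d(z,\cdot)-\frac r2+\frac{rt}{4\ell}\big)$. Where $\phi>0$ we have $d(z,\cdot)\ge r/4$, so $\Delta\phi\le Ck$. Also $w^{m-1}\le Ckr^2$. The bracket in (3.3) is thus at least $kr^2\big(\frac1{4\ell}-Ck-Ck^{(p-1)/(m-1)}\big)$, which is positive for small $k$. On $\partial B(z,r)$ we have $w^{m-1}\ge ckr^2$. We conclude by comparison. ∎

## 4. Estimates on the arrival time

Let $U_y$ be the solution whose datum is the function $w(\cdot,0)$ of Lemma 3.3 with $\eta=\frac12$. It is nondecreasing in time. Write $T_y:=T_{U_y}$ and $U:=U_o$, and define
$$T(x):=\inf\{t\ge0:U(\cdot,t)\ge1\text{ in }B(x,1)\},\qquad S(x):=\inf\{t\ge0:U(x,t)>0\}.$$
Comparison with the subsolutions of Lemma 3.3 gives $T(o)\le C$ and
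$$|T(x)-T(z)|\le C_1(1+d(x,z)),\qquad U(x,t)\ge c\,(t-T(x)-C)_+^\alpha.\tag{4.1}$$
Put $c_0:=1/(2c_1)$, $A:=1+C_1/c_0$ and $f_y:=f_{y,A}$.

**Proposition 4.1.** *There is a structural $L$ such that $S(z)\ge T(y)+c_0d(y,z)-L$ whenever $y\in[o,z]$.*

*Proof.* Fix $t_*>0$. Let $L$ be the best constant in this inequality among the points $z$ with $S(z)\le t_*$. It is finite by (3.4). We bound it independently of $t_*$.

Let $y$ be arbitrary and $S(z)\le t_*$. By (G2), some $y'\in[o,z]$ lies within distance $C$ of the projection of $z$ onto $[o,y]$. Applying the inequality to $(y',z)$ and using (4.1), we get
$$S(z)\ge T(y)-L+c_0\big(d(y,z)-A\sigma_y(z)\big)-C .\tag{4.2}$$

Now choose $y\in[o,z]$, with $S(z)\le t_*$, such that
$$S(z)<T(y)+c_0d(y,z)-L+1 .\tag{4.3}$$
Set $t_0=(T(y)-L)_+$, and note that $t_0\le S(z)\le t_*$. The function $U(\cdot,t_0)$ vanishes outside $\{f_y\le C\}$. This follows from (4.2) if $t_0>0$, and from the last inequality in (3.2) if $t_0=0$. Lemma 3.2 gives
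$$U(x,t)\le\Theta\big(2[c_1(t-t_0)_++C-f_y(x)]\big).$$
Since $\sigma_y(z)=0$, either $d(y,z)\le C$ or $S(z)\ge t_0+2c_0d(y,z)-C$. In view of (4.3), $d(y,z)\le C$ in both cases. It follows that $S(z)\le t_0+C$, and that
$$T(z)-S(z)\ge L-C_2,\qquad U\le C\ \text{ in }B(z,3)\times[0,S(z)+1].$$

Let $\ell=C_2+2C_1+2$, and let $\delta^{m-1}=c_\ell$ be given by Lemma 3.4. We distinguish three cases.

If $S(z)<\ell$, then $d(o,z)\le C$ by (3.4). So $T(z)\le C$, and $L\le C$.

If $U(\cdot,S(z)+1)\ge\delta$ somewhere in $B(z,1)$, then (F2) and Lemma 3.3 give $T(z)\le S(z)+C$. Again $L\le C$.

Otherwise, since $U(z,S(z)+1)>0$, Lemma 3.4 yields $z_1\in B(z,1)$ with $S(z_1)\le S(z)+1-\ell$. Then
$$T(z_1)-S(z_1)\ge L-C_2-2C_1-1+\ell=L+1,$$
which contradicts the definition of $L$. ∎

Now (4.2) holds for all $y,z$. Since $S\le T$, we have
$$T(z)\ge T(y)+c_0\big(d(y,z)-A\sigma_y(z)\big)-C .\tag{4.4}$$
Also, $U(\cdot,T(y))$ vanishes outside $\{f_y\le C\}$. We apply Lemma 3.2 at $x=y$, and use (4.1) and $S\ge T-L$, to obtain
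$$c\,(t-T(x)-C)_+^\alpha\le U(x,t)\le C\,(t-T(x)+C)_+^\alpha .\tag{4.5}$$
Finally, (G2), (4.1) and Proposition 4.1 imply
$$T\le\max\{T(y),T(z)\}+C\quad\text{on }[y,z].\tag{4.6}$$

*Proof of Theorem 2.2.* By Lemma 3.3 there is $H$ with $u(\cdot,H)\ge U(\cdot,0)$ and $U(\cdot,H)\ge u_0$. Hence $U(\cdot,t-H)\le u(\cdot,t)\le U(\cdot,t+H)$ for $t\ge0$. The claims follow from (4.5), (4.1) and Proposition 4.1. ∎

## 5. Loss of memory estimates

**Proposition 5.1.** *Let $H,R>0$ and $y\in M$. Let $u$ be a solution to (1.2) such that*
$$U_y(\cdot,t-H)\le u(\cdot,t)\le U_y(\cdot,t+H)\quad\text{for all }t\ge0.\tag{5.1}$$
*There are $C,\gamma>0$, depending only on $H$, $R$ and structural constants, such that for all $x,x'\in M$ and $t\le R$*
$$|(T_y-T_u)(x)-(T_y-T_u)(x')|\le Ce^{-\gamma d(y,[x,x'])},\tag{5.2}$$
$$|u(x,T_u(x)+t)-U_y(x,T_y(x)+t)|\le Ce^{-\gamma d(y,x)}.\tag{5.3}$$

No constant so far depends on the base point, so we take $y=o$. In this section constants may depend on $H$.

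### 5.1. The delay and a weighted $L^1$ estimate

**Lemma 5.2.** *There are structural $\beta,\lambda>0$ such that, for each $x$, some smooth $\psi>0$ satisfies*
$$\Delta\psi\le-\lambda\psi,\qquad\psi\ge c_R\ \text{ in }B(x,R)\ \text{ for all }R,\qquad\int_{\{T\le T(x)\}}\psi\,e^{2\beta d(x,\cdot)}\,d\mu\le C .$$

*Proof.* Let $f=f_{x,2A}$. By (4.4) and (3.2), $f\le C-d(x,\cdot)$ on $\{T\le T(x)\}$. For small $\beta$, the function $\Phi=e^{-2\beta f}$ satisfies $\Delta\Phi\le-\beta\Phi$.

Put $\lambda=\beta/2$. Since $\Phi>0$, the problem $-\Delta\psi_n-\lambda\psi_n=\chi(d(x,\cdot))$ in $B(x,n)$, with zero boundary values, has a positive solution, which increases with $n$. Green's formula gives $\lambda\int\psi_n\Phi\le\int\chi\Phi\le C$. Let $\psi=\lim\psi_n$. The lower bound follows from $-\Delta\psi\ge\chi$ and the elliptic Harnack inequality. ∎

Set $\epsilon=\beta/C_1$. Since $1<p<m$, we can fix $0<\delta<1<K$ such that
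$$pk^{p-1}-\lambda k^{m-1}\le\epsilon\quad\text{for all }k\ge0,\ k\notin(\delta,K).\tag{5.4}$$
For $|h|\le H$ write $V_h(x,t):=U(x,t+h)$. By (4.5) there is $\ell_0$ such that $u$ and all the $V_h$ vanish for $t\le T(x)-\ell_0$ and exceed $K$ for $t\ge T(x)+\ell_0$. Put $I_x:=[T(x)-\ell_0,T(x)+\ell_0]$. We call $x$ *far* if $T(x)>H+\ell_0+L+5$.

**Lemma 5.3.** *If $x$ is far, $U(x,t)\ge\delta'>0$ and $t\le T(x)+R$, then $C^{-1}\le U_t(x,t)\le C$, where $C$ depends on $\delta'$ and $R$.*

*Proof.* The upper bound is in (F2). The function $U(x,\cdot)$ rises from $\delta'/4$ to $\delta'/2$ within bounded time. So $U_t(x,t')\ge c$ at some time $t'$ during this rise, and $c\le t-t'\le C$ by (F2) and (4.5). The function $\zeta=(U^m)_t\ge0$ solves
$$\zeta_t=mU^{m-1}\Delta\zeta+\big((m-1)U_t/U+pU^{p-1}\big)\zeta .$$
By (F2), this equation is as in (F3) in a tube of uniform width around $\{x\}\times[t',t]$. Harnack's inequality gives the claim. ∎

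Let $x$ be far, $t\in I_x$ and $u(x,t)\ge\delta$. The *delay* $s(x,t)\in[-H,H]$ is uniquely defined by
$$u(x,t)=U(x,t+s(x,t)).$$
Let $s^+(x)$ and $s^-(x)$ be its maximum and minimum over such $t$, and let $s_0(x):=s(x,T(x)+\ell_0)$. If $x$ is not far, put $s^\pm(x):=\pm(H+1)$. For far $x$ and $|h|\le H$, define
$$E^\pm(x,h):=\sup\Big\{\big(\pm(s^\pm(y)-h)\big)_+\,e^{-\beta d(x,y)}:\ T(y)\le T(x)-1\Big\}.$$

**Lemma 5.4.** *If $x$ is far and $H\le t\le T(x)+R$, then*
$$\int_{B(x,R)}\big(\pm(u-V_h)\big)_+(\cdot,t)\,d\mu\le C_R\,E^\pm(x,h).$$

*Proof.* Let $z=(\pm(u-V_h))_+$, $k=\max\{u,V_h\}$, $E=E^\pm(x,h)$ and $J(t)=\int z\psi\,d\mu$. By (F1) and (5.4),
$$J'\le\int(pk^{p-1}-\lambda k^{m-1})\,z\psi\,d\mu\le\epsilon J+C\int_{\{\delta<k<K\}}z\psi\,d\mu .\tag{5.5}$$
If $\delta<k(y,t)<K$, then $t\in I_y$. We claim that
$$\int_{I_y}z\,\mathbf 1_{\{\delta<k<K\}}(y,t)\,dt\le C\big(\pm(s^\pm(y)-h)\big)_+ .\tag{5.6}$$
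This is clear if $y$ is not far, so let $y$ be far. At times when $u\ge\delta$ we have $z\le(\pm(V_{s^\pm(y)}-V_h))_+$. Since $U$ is monotone and is bounded at the times involved, the time integral of this function obeys (5.6).

For the minus sign we must also consider the times when $u<\delta<V_h$. Let $t_\delta$ be the last time at which $u(y,\cdot)=\delta$. Then $U(y,t_\delta+s^-(y))\le\delta$, so these times lie between $t_\delta-(h-s^-(y))$ and $t_\delta$. This proves (5.6).

Integrate (5.5) from $H$ to $t\le T(x)-\ell_0-1$. Only points $y$ with $T(y)\le T(x)-1$ contribute. For them, the right side of (5.6) is at most $CEe^{\beta d(x,y)}$. The Gronwall factor is at most $Ce^{\epsilon(T(x)-T(y))}\le Ce^{\beta d(x,y)}$. The term $J(H)$ satisfies the same bounds, since $z(\cdot,H)$ is bounded and is supported on points with $T\le H+\ell_0$, which are not far. Hence
$$J(t)\le CE\int_{\{T\le T(x)\}}\psi e^{2\beta d(x,\cdot)}d\mu\le CE .$$
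On the remaining time interval, of bounded length, use $J'\le CJ$. ∎

### 5.2. A Harnack inequality for the delay

**Lemma 5.5.** *Let $x$ be far and $|h|\le H$. Then*
$$s^+(x)\le h+CE^+(x,h).\tag{5.7}$$
*There is $\ell_1>0$ such that, if $y_0$ is far, $T(y_0)\le T(x)-\ell_1$ and $d(x,y_0)\le R$, then*
$$s^+(x)\le h-\eta_R\,(h-s_0(y_0))_++C_RE^+(x,h),\tag{5.8}$$
*with $\eta_R\in(0,1)$. The same inequalities hold with $(s^+,s_0,h,E^+(x,h))$ replaced by $(-s^-,-s_0,-h,E^-(x,h))$.*

*Proof.* Let $Z=u^m-V_h^m$ and $E=E^+(x,h)$. Steps 1 and 3 apply equally to $-Z$ and $E^-$.

*Step 1: local estimates.* Let $(y,t')$ be at bounded distance from $(x,T(x))$, with $t'\ge H+1$ and $\max\{u,V_h\}(y,t')\ge\delta'$. By (4.5) and (F2) there is a uniform $r\in(0,\frac14)$ such that $u$ and $V_h$ oscillate by at most $\delta'/8$ in $Q=B(y,4r)\times(t'-16r^2,t']$.

There are two possibilities. Either both functions are at least $\delta'/4$ in $Q$, and then $Z$ solves an equation as in (F3). Or $Z$ has constant sign and $|Z|\ge c$ in $Q$. In both cases Lemma 5.4 gives
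$$Z_+\le CE\quad\text{in }Q':=B(y,2r)\times(t'-4r^2,t'].\tag{5.9}$$
Moreover, given $\tau_1>0$, there is $\eta>0$ such that
$$Z(y,t')\le\eta Z(y',t'-\tau)+CE\quad\text{if }d(y,y')\le r,\ \ \tau_1\le\tau\le r^2.\tag{5.10}$$
In the second case this is immediate for small $\eta$, because $Z$ is bounded. In the first case, let $\tilde Z$ solve the same linear equation in $Q'$ with boundary data $Z_+$. Then $0\le\tilde Z\le CE$, and (5.10) follows from Harnack's inequality for $\tilde Z-Z\ge0$.

*Step 2: from values to delays.* Fix $t\in I_x$ with $u(x,t)\ge\delta$. We must prove the inequalities with $s(x,t)$ in place of $s^\pm(x)$.

Suppose first that $V_h(x,t)<\delta/2$. Then $E^+\ge c$ by (5.9), so the upper estimates hold with large constants. Also $s(x,t)-h\ge c$ by Lemma 5.3, so the lower estimates hold with small $\eta_R$.

Suppose now that $V_h(x,t)\ge\delta/2$. By Lemma 5.3, $Z(x,t)$ equals $s(x,t)-h$ times a factor in $[C^{-1},C]$. So (5.9) gives (5.7). Likewise, $Z(y_0,T(y_0)+\ell_0)$ equals $s_0(y_0)-h$ times such a factor, and it is at most $C_RE$ by (5.9). Hence (5.8) will follow from
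$$Z(x,t)\le\eta Z(y_0,T(y_0)+\ell_0)+C_RE ,\qquad\eta=\eta(R)>0.\tag{5.11}$$

*Step 3: a Harnack chain.* Using (4.6), fix $\ell_1$ so that $T\le T(x)-2\ell_0-2$ on every segment whose endpoints satisfy $T\le T(x)-\ell_1$. By (F2) there is a uniform $\tau_0\in(0,1)$ such that $V_h(x,t_1)\ge\delta/4$, where $t_1=t-\tau_0$. Let $D$ be the component of $\{V_h(\cdot,t_1)>\delta'\}\cap B(x,R')$ containing $x$. We claim that, for small $\delta'$ and large $R'$, it contains a point $y_1$ with $T(y_1)\le T(x)-\ell_1$.

Suppose not, and put $t_0=T(x)-\ell_1-\ell_0$. Then $v=V_h^m$ vanishes in $D$ at time $t_0$. In $D\times[t_0,t_1]$ it is bounded independently of $R'$ and $\delta'$. Where it is positive, it solves $v_t=mV_h^{m-1}\Delta v+mV_h^{p-1}v$, whose coefficients are bounded. On $\partial D\cap B(x,R')$ we have $v\le(\delta')^m$ by monotonicity in time. The maximum principle gives
$$v(\cdot,t')\le e^{C(t'-t_0)}\big((\delta')^m+Ce^{\rho_x-R'}\big)\quad\text{in }D .$$
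At $(x,t_1)$ this contradicts $V_h\ge\delta/4$, and the claim follows.

Join $x$ to $y_1$ inside $D$, and $y_1$ to $y_0$ by a geodesic. On this path $V_h\ge\delta'$ during $[t_1,t]$. The path lies in a ball of bounded radius. So it contains a chain from $x$ to $y_0$ with a bounded number $n_0$ of steps, each of length at most $r$. Apply (5.10) along the chain with $\tau=\min\{\tau_0,r^2\}/n_0$. Then apply it a bounded number of times along $\{y_0\}\times[T(y_0)+\ell_0,t]$, where $V_h\ge K$. This proves (5.11). ∎

The constant in (5.7) may be large, so (5.7) cannot be iterated directly. Negative curvature allows us to do so without loss.

**Lemma 5.6.** *There is $\beta'\in(0,\beta]$ such that, if $w$ is far, $\sigma_w(x)=0$ and $|h|\le H$, then*
$$s^+(x)\le h+C_3\sup_{y\in M}\,(s^+(y)-h)_+\,e^{-\beta'd(w,y)} .$$
*The symmetric inequality holds for $s^-$.*

*Proof.* Assume $G:=s^+(x)-h>0$, and let $4\nu=\min\{1,c_0\}/C_1$. We construct points $x_0=x,x_1,\dots,x_n$, stopping as soon as $T(x_n)\le T(w)$. If $\tau_j:=T(x_j)-T(w)>0$, put
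$$\epsilon_j=\tfrac12(1-e^{-\nu\beta})\,G\,e^{-\nu\beta\tau_j}.$$
Apply (5.7) at $x_j$, with $s^+(x_j)-\epsilon_j$ in place of $h$. We obtain $x_{j+1}$ with $T(x_{j+1})\le T(x_j)-1$ and
$$s^+(x_{j+1})\ge s^+(x_j)-\epsilon_j+c\,\epsilon_je^{\beta d_j},\qquad d_j:=d(x_j,x_{j+1}).$$
The positive numbers $\tau_j$ decrease by at least $1$ at each step, so $\sum\epsilon_j\le G/2$. In particular $s^+(x_j)-\epsilon_j\in[h,H]$, as (5.7) requires. Let $B=\max_{j<n}(d_j-\nu\tau_j)_+$, with $B=0$ if $n=0$. Summing the inequalities, we find
$$s^+(x_n)-h\ge c\,Ge^{\beta B}.$$
It remains to prove that $d(w,x_n)\le C(B+1)$.

Let $\Gamma=[o,w]$, $\sigma_j=\sigma_w(x_j)$ and $a_j=\tau_j+\sigma_j$ for $j<n$. Proposition 4.1 gives $T(\pi x_j)\le T(w)-c_0\sigma_j+L$. Hence, by (4.1),
$$d_\Gamma(x_j)\ge4\nu a_j-C .$$
If $a_j\ge B/\nu$, then $d_j\le2\nu a_j$. So $[x_j,x_{j+1}]$ stays at distance at least $2\nu a_j-C$ from $\Gamma$, and (G1) gives
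$$|\sigma_{j+1}-\sigma_j|\le Ca_je^{-2\nu a_j}\le Ce^{-\nu\tau_j}.$$
These increments have a bounded sum. If instead $a_j<B/\nu$, then $\sigma_{j+1}\le\sigma_j+d_j\le B/\nu+2B$. Since $\sigma_0=0$, we conclude that $\sigma_w(x_n)\le C(B+1)$. As $T(x_n)\le T(w)$, (4.4) gives $d(w,x_n)\le C(B+1)$. ∎

### 5.3. Proof of Proposition 5.1

Fix $\theta$. Let $\Omega_0=M$, and $\Omega_k=\Omega(\theta,k)$ for integers $k\ge1$. Define
$$M^+_k=\sup_{\Omega_k}s^+,\qquad M^-_k=\inf_{\Omega_k}s^-,\qquad\omega_k=M^+_k-M^-_k,$$
$$\mathcal T_k=\max_{0\le j\le k}(\omega_{k-j}-\omega_k)e^{-\beta'j}.$$
The sequence $\omega_k$ is nonincreasing and bounded by $2H+2$. For $k\ge k_0$ all points of $\Omega_k$ are far.

Fix $R_0$ with $C_3e^{-\beta'R_0}\le\frac12$. By Proposition 4.1 and (4.1), we can fix an integer $\ell$ such that, for $y_0=\Gamma_\theta(k)$ and $w=\Gamma_\theta(k+\ell)$,
$$B(w,R_0)\subset\Omega_k\cap\{T\ge T(y_0)+\ell_1\}.$$
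Let $k\ge k_0$ and $h=M_k^+$. By symmetry we may assume that $h-s_0(y_0)\ge\omega_k/2$.

Since the projection onto $\Gamma_\theta$ is 1-Lipschitz,
$$(s^+(y)-h)_+\le C\,\mathcal T_k\,e^{\beta'd(x,y)}\qquad\text{for all }x\in\Omega_k,\ y\in M.\tag{5.12}$$
So $E^+(\cdot,h)\le C\mathcal T_k$ in $\Omega_k$. With $\eta=\eta_{R_0+\ell}/2$, (5.8) gives
$$s^+\le h-\eta\omega_k+C\mathcal T_k\quad\text{in }B(w,R_0).$$
Apply Lemma 5.6 to points $x\in\Omega_{k+\ell}$, with $h-\eta\omega_k$ in place of $h$. Inside $B(w,R_0)$ use the last inequality, and outside use (5.12). We obtain
$$M^+_{k+\ell}\le h-\eta\omega_k+C_3e^{-\beta'R_0}\eta\omega_k+C\mathcal T_k .$$
Therefore
$$\omega_{k+\ell}\le(1-\eta/2)\,\omega_k+C\mathcal T_k .\tag{5.13}$$

Suppose that, for some $k\ge k_0$, the maximum of $\omega_ie^{\gamma i}$ over $i\le k+\ell$ is attained at $i=k+\ell$. Then
$$\omega_k\le e^{\gamma\ell}\omega_{k+\ell},\qquad\omega_{k-j}-\omega_k\le(e^{\gamma(j+\ell)}-1)\,\omega_{k+\ell}.$$
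Dividing (5.13) by $\omega_{k+\ell}>0$ yields
$$1\le(1-\eta/2)e^{\gamma\ell}+C\sup_{j\ge0}\,(e^{\gamma(j+\ell)}-1)e^{-\beta'j}.$$
This is false if $\gamma\in(0,\beta')$ is small. For such $\gamma$, we conclude that $\omega_k\le Ce^{-\gamma k}$, uniformly in $\theta$.

We have $|T_o-T_u|\le H$ everywhere. At far points, $(T_o-T_u)(x)=s(x,T_u(x))$ lies in $[s^-(x),s^+(x)]$. Choose $\theta$ pointing towards $x$. By (G2), both $x$ and $x'$ belong to $\Omega_k$ for some $k\ge d(o,[x,x'])-C$. This proves (5.2).

Now let $x$ be far and $h=(T_o-T_u)(x)$. The decay of $\omega_k$ gives $E^\pm(x,h)\le Ce^{-\gamma d(o,x)}$. By Lemma 5.4, $u-V_h$ is exponentially small in $L^1(B(x,1))$ at the times in question. By (F2) it is exponentially small at $x$, with a smaller exponent. This is (5.3). For $x$ not far, (5.3) follows from (4.5). ∎

## 6. Proof of Theorems 2.3, 2.4

*Proof of Theorem 2.3.* Put $\Pi_y(x,t):=U_y(x,T_y(x)+t)$. If $d(y,y')\le1$, then $U_{y'}$ satisfies (5.1) with a structural $H$. For arbitrary $y,y'$, divide $[y,y']$ into unit steps $y_i$, the last possibly shorter. Summing (5.3) and (5.2) over the steps, and using (G2), we get for $t\le R$
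$$|\Pi_y(x,t)-\Pi_{y'}(x,t)|\le Ce^{-\gamma d(x,[y,y'])},\tag{6.1}$$
$$|(T_y-T_{y'})(x)-(T_y-T_{y'})(x')|\le C\sum_ie^{-\gamma d(y_i,[x,x'])}.\tag{6.2}$$

As $y,y'\to\xi$ we have $d(o,[y,y'])\to\infty$. Hence the limits
$$\Pi_\xi:=\lim_{y\to\xi}\Pi_y,\qquad T_\xi:=\lim_{y\to\xi}\big(T_y-T_y(o)\big)$$
exist locally uniformly and depend continuously on $\xi$. The function $T_\xi$ is continuous because, by Lemma 5.3, $T_y$ is continuous away from a ball of fixed radius about $y$. By (F2),
$$W_\xi(x,t):=\Pi_\xi(x,t-T_\xi(x))=\lim_{y\to\xi}U_y(x,t+T_y(o))\tag{6.3}$$
locally uniformly. So $W_\xi$ is an eternal solution, and it inherits monotonicity and (4.5).

(i) By Lemma 3.3, the $u_n$ satisfy (5.1) with $y=y_n$ and $H$ independent of $n$. Apply Proposition 5.1.

(ii) Let $\xi=\xi(\theta)$ and $x,x'\in\Omega(\theta,r)$. By (G2), $[x,x']\subset\Omega(\theta,r-C)$. Hence $d(\Gamma_\theta(-i),[x,x'])\ge r+i-C$ for $i\ge0$. By (6.2) and (5.2), both $T_\xi-T_o$ and $T_o-T_u$ oscillate by at most $Ce^{-\gamma r}$ on $\Omega(\theta,r)$. Thus
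$$\tau_u(\theta):=\lim_{r\to\infty}(T_\xi-T_u)(\Gamma_\theta(r))$$
exists, and $|T_\xi-T_u-\tau_u(\theta)|\le Ce^{-\gamma r}$ on $\Omega(\theta,r)$. The limit of $T_\xi-T_o$ is a uniform limit of continuous functions of $\theta$. The limit of $T_o-T_u$ is continuous in $\theta$ by (5.2). So $\tau_u$ is continuous.

By (5.3) and (6.1), for $x\in\Omega(\theta,r)$ and $t\le T_u(x)+R$,
$$u(x,t)=\Pi_\xi(x,t-T_u(x))+O(e^{-\gamma r})=W_\xi\big(x,t+T_\xi(x)-T_u(x)\big)+O(e^{-\gamma r}).$$
Together with (F2), this gives (2.3), with a smaller $\gamma$.

(iii) By (2.1) we may assume that $|t-T_u(x)|\le C$. Both functions then vanish in $B(x,1)$ at time $t-\ell$, for a fixed $\ell$. Suppose that one of them vanishes in $B(x,r')$ at time $t$, where $r'\le1$. By (2.3) and the monotonicity of $W_\xi$, the other is at most $Ce^{-\gamma r}$ in $B(x,r')\times[t-\ell,t]$. By Lemma 3.4 it vanishes at $(x,t)$, provided $(r')^2\ge Ce^{-\gamma(m-1)r}$. ∎

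*Proof of Theorem 2.4.* Put $A_s:=e^{s\Delta}T_o-T_o$. We first show that $A_s/s$ converges uniformly to a positive constant.

For $y_i\in[o,x]$, (G2) gives $d(y_i,[x,z])\ge d(y_i,x)-\sigma_x(z)-C$. So (6.2) yields
$$|T_o(z)-T_o(x)-T_x(z)|\le C(1+\sigma_x(z)).$$
Since $q_x$ is bounded and superharmonic, $(e^{s\Delta}\sigma_x)(x)\le q_x(x)+C\le C$. Therefore
$$|A_s(x)-(e^{s\Delta}T_x)(x)|\le C .$$
The second term is invariant under deck transformations. By (2.2) and (G3), it lies between $cs-C$ and $C(1+s)$.

In particular, for each $s_1$, the function $A_{s_1}$ is within $C$ of a bounded Borel function on the compact quotient. The heat flow drives that function uniformly to its mean. Since
$$A_{ns_1}=\sum_{j<n}e^{js_1\Delta}A_{s_1},$$
the functions $A_s/s$ stay within $C/s_1$ of a single constant for all large $s$. As $s_1$ is arbitrary, $A_s/s\to\ell_*$ uniformly, and $\ell_*>0$.

Let $\tilde T$ be obtained from $T_o$ by the averaging (3.1), so that $|\tilde T-T_o|+|\nabla\tilde T|+|\Delta\tilde T|\le C$. Given $\varepsilon\in(0,\ell_*)$, take $s_1$ large and set $F=s_1^{-1}\int_0^{s_1}e^{s\Delta}\tilde T\,ds$. Then $\Delta F=(e^{s_1\Delta}\tilde T-\tilde T)/s_1$. Using also the interior gradient estimate, we get
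$$|\Delta F-\ell_*|\le\varepsilon,\qquad|F-T_u|+|\nabla F|\le C_\varepsilon .$$

Where it is positive, $g=u^{m-p}$ solves
$$\frac{g_t}{m\,g^{\alpha(m-1)}}=\Delta g+\alpha p\,\frac{|\nabla g|^2}g+\frac{m-p}m .\tag{6.4}$$
Choose $k_\pm>0$ with $k_-(\ell_*+\varepsilon)<\frac{m-p}m<k_+(\ell_*-\varepsilon)$. For large $R$, (2.1) gives $g\ge cR$ in $\{t-F\ge R\}$, and $g<C_R$ on $\{t-F=R\}$. We claim that
$$k_-(t-F-R)<g<k_+(t-F)+C_R\quad\text{in }\{t-F\ge R\}.$$
Indeed, at a first contact with the upper bound, (6.4) gives $0\le\frac{m-p}m-k_+(\ell_*-\varepsilon)+C_\varepsilon/R$. At a first contact with the lower bound, it gives $C/R\ge\frac{m-p}m-k_-(\ell_*+\varepsilon)$. Both are false for large $R$. The theorem follows with $\Lambda=(m-p)/(m\ell_*)$. ∎

## 7. Proof of Theorem 2.5

In this section $M=\mathbb H^N$ and $n:=N-1$.

### 7.1. The travelling wave

Here $U_y(x,t)=\mathcal U(d(x,y),t)$ and $T_y(x)=\mathsf T(d(x,y))$. Let $\mathcal B_\xi(x)=\lim_{y\to\xi}(d(x,y)-d(o,y))$ be the Busemann function. By (6.3) and (F2), $W_\xi(x,t)=w(\mathcal B_\xi(x),t)$, where
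$$w(\zeta,t)=\lim_{r\to\infty}\mathcal U(r+\zeta,t+\mathsf T(r)).$$
The limit of $\mathsf T(r+\zeta)-\mathsf T(r)$ as $r\to\infty$ exists by (6.2). It is additive and locally bounded in $\zeta$. By (2.2) it therefore equals $\zeta/c_*$ for some $c_*>0$. Hence $w(\zeta,t)=w(0,t-\zeta/c_*)$, that is,
$$W_\xi(x,t)=W(\mathcal B_\xi(x)-c_*t+z_0).$$
We choose $z_0$ so that $W$ vanishes exactly on $[0,\infty)$. Since $|\nabla\mathcal B_\xi|=1$ and $\Delta\mathcal B_\xi=n$, the profile solves (2.4). By (2.1), $W(z)\asymp|z|^\alpha$ as $z\to-\infty$.

Now let $(c_*,W)$ be any pair as in the statement, and put $Y=-(W^m)'$ and $g=W^{m-p}$. We have $Y>0$ on $(-\infty,0)$: by (2.4), a critical point would be a strict maximum of the monotone function $W^m$. Since $(e^{nz}Y)'=e^{nz}(W^p+c_*W')$ and $W$ has polynomial growth,
$$Y(z)=\int_0^\infty e^{-ns}\,(W^p+c_*W')(z-s)\,ds .$$
Thus $Y\le CW^p$ as $z\to-\infty$. Consequently $-g'=\frac{m-p}mY/W^p$ is bounded there, and $|W'|/W^p\le C|z|^{-\alpha(m-1)}$. It follows that
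$$-g'(z)=\frac{m-p}m\big(1+O(|z|^{-\alpha(m-1)})\big)\int_0^\infty e^{-ns}\Big(\frac{g(z-s)}{g(z)}\Big)^{\alpha p}ds .\tag{7.1}$$

Let $k=\frac{m-p}{mn}$. Inserting $g(z-s)/g(z)=1+O(s/|z|)$ in (7.1) gives $-g'=k+O(1/|z|)$. By (2.4), this implies
$$Y'/Y=O(1/|z|).\tag{7.2}$$
It also implies $g(z-s)/g(z)=1+\frac s{|z|}\big(1+O(\frac{\log|z|}{|z|})\big)$. Using (7.1) again, we find that $-g'-k\big(1+\frac{\alpha p}{n|z|}\big)$ is integrable at $-\infty$. Hence
$$g(z)=k\Big(|z|+\frac{\alpha p}n\log|z|\Big)+\text{const}+o(1).\tag{7.3}$$

To prove uniqueness, write $Y=\mathcal Y(W)$. Integrating (2.4) from $z$ to $+\infty$ gives $Y=c_*W+nW^m-\int_z^0W^p$. So $\mathcal Y(w)\sim c_*w$ as $w\to0$. Moreover $\mathcal Y(w)\sim w^p/n$ as $w\to\infty$, and
$$\mathcal Y'=c_*+nmw^{m-1}-mw^{m+p-1}/\mathcal Y .$$
Consider two pairs, with speeds $c_*$ and $\hat c$. The function $Q=mw^{m+p-1}/(\mathcal Y\hat{\mathcal Y})$ is integrable at $0$, because $m+p>2$. Thus
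$$(\hat{\mathcal Y}-\mathcal Y)(w)=(\hat c-c_*)\int_0^w\exp\Big(\int_s^wQ\Big)ds .$$
Since $Q\asymp w^{m-p-1}$ at infinity, the integral grows faster than any power. Hence $\hat c=c_*$ and $\hat{\mathcal Y}=\mathcal Y$, so the profiles coincide.

### 7.2. End of proof of Theorem 2.5

Put $\mathfrak h=c_*\tau_u-z_0$. By symmetry, $\tau_{U_o}$ is constant. By (5.2), $\tau_u-\tau_{U_o}$ is Hölder continuous, and hence so is $\mathfrak h$. Let $\mathcal H$ be its Poisson integral, and $F=\varrho-\mathcal H$.

We have $\varrho'(r)=n(\sinh r)^{-n}\int_0^r\sinh^n s\,ds=1+O(e^{-r/2})$. Together with the Poisson formula and the interior gradient estimate, this gives, for some $\gamma\in(0,\frac12]$ and all $x=\Gamma_\theta(r)$ with $r\ge0$,
$$\Delta F=n,\qquad|F(x)-r+\mathfrak h(\theta)|+\big||\nabla F(x)|^2-1\big|\le Ce^{-\gamma r}.\tag{7.4}$$
Also $\mathcal B_{\xi(\theta)}(x)=r$, and $T_u(x)=r/c_*+O(1)$.

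Write $X(x,t):=c_*t-F(x)$, and fix $\varepsilon\in(0,1)$ and $R>0$. By (2.3) and (7.4), $u-W(-X)\to0$ uniformly in $\{X\le R\}$ as $t\to\infty$. By Theorem 2.3(iii), $u=0$ in $\{X\le-\varepsilon/2\}$ for large $t$. Since $W$ is strictly decreasing on $(-\infty,0]$, there is $t_0=t_0(\varepsilon,R)$ such that
$$W(-X+\varepsilon)\le u\le W(-X-\varepsilon)\quad\text{in }\{X\le R,\ t\ge t_0\}.\tag{7.5}$$

It remains to treat the region $\{X\ge R\}$, with $R$ large. There we write $u=W(Z)$ and $\phi=Z+X$. By (2.1), $|Z|\asymp X$ and $|\phi|\le C_0X$, with constants independent of $R$. From (2.4) and $\Delta F=n$ we obtain
$$\frac{\phi_t}{mu^{m-1}}=\Delta\phi+\frac{Y'}Y(Z)\,\big(|\nabla F+\nabla\phi|^2-1\big).\tag{7.6}$$
Define
$$\bar\phi=\varepsilon+\varepsilon e^{-\gamma\rho_o}+\vartheta(t)X,\qquad\vartheta(t)=C_0e^{t_0-t}.$$
Then $|\phi|<\bar\phi$ at $t=t_0$, and also on $\{X=R\}$ by (7.5). Moreover
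$$\bar\phi_t\ge-\vartheta X,\qquad\Delta\bar\phi\le-\tfrac{\varepsilon\gamma}2e^{-\gamma\rho_o}-n\vartheta,\qquad|\nabla\bar\phi|\le C(e^{-\gamma\rho_o}+\vartheta).$$
At a first point where $|\phi|=\bar\phi$, formulas (7.6), (7.2) and (7.4) would give
$$\tfrac{\varepsilon\gamma}2e^{-\gamma\rho_o}+n\vartheta\le CX^{1-\alpha(m-1)}\vartheta+CX^{-1}(e^{-\gamma\rho_o}+\vartheta).$$
Since $\alpha(m-1)>1$, this is impossible if $R=R(\varepsilon)$ is large. Hence $|\phi|<\bar\phi$ in $\{X\ge R,\ t\ge t_0\}$. As $X\le c_*t+C$, we get $|\phi|\le3\varepsilon$ there for large $t$.

Together with (7.5), this proves (2.5), since $\varepsilon$ is arbitrary. Finally, (2.6) follows from (2.5) and (7.3). ∎

## References

[ACP] D. G. Aronson, M. G. Crandall, L. A. Peletier, *Stabilization of solutions of a degenerate nonlinear diffusion problem*, Nonlinear Anal. 6 (1982), 1001–1022.

[An] A. Ancona, *Negatively curved manifolds, elliptic operators, and the Martin boundary*, Ann. of Math. 125 (1987), 495–536.

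[AS] M. T. Anderson, R. Schoen, *Positive harmonic functions on complete manifolds of negative curvature*, Ann. of Math. 121 (1985), 429–461.

[BH] M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BHa] H. Berestycki, F. Hamel, *Generalized transition waves and their properties*, Comm. Pure Appl. Math. 65 (2012), 592–648.

[Ch] X. Chen, *Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations*, Adv. Differential Equations 2 (1997), 125–160.

[DF] E. DiBenedetto, A. Friedman, *Hölder estimates for nonlinear degenerate parabolic systems*, J. Reine Angew. Math. 357 (1985), 1–22.

[DQZ] Y. Du, F. Quirós, M. Zhou, *Logarithmic corrections in Fisher-KPP type porous medium equations*, arXiv:1806.02022.

[Ga] A. Gárriz, *Propagation of solutions of the porous medium equation with reaction and their travelling wave behaviour*, arXiv:1805.10955.

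[GGQ] M. d. M. González, I. Gonzálvez, F. Quirós, *Traveling-wave behavior for Fisher-KPP equations in the hyperbolic space*, arXiv:2605.04661.

[GK] B. H. Gilding, R. Kersner, *Travelling Waves in Nonlinear Diffusion-Convection Reaction*, Birkhäuser, 2004.

[GMP] G. Grillo, G. Meglioli, F. Punzo, *Smoothing effects and infinite time blowup for reaction-diffusion equations: an approach via Sobolev and Poincaré inequalities*, arXiv:2006.10354.

[GMuP] G. Grillo, M. Muratori, F. Punzo, *Blow-up and global existence for the porous medium equation with reaction on a class of Cartan-Hadamard manifolds*, arXiv:1804.02078.

[Hu] Y. Hu, *Periodic KPP equations in hyperbolic space*, arXiv:2611.02923.

[ILS] R. G. Iagar, M. Latorre, A. Sánchez, *Eternal solutions in exponential self-similar form for a quasilinear reaction-diffusion equation with critical singular potential*, arXiv:2210.02920.

[JK] J. Jost, H. Karcher, *Geometrische Methoden zur Gewinnung von a-priori-Schranken für harmonische Abbildungen*, Manuscripta Math. 40 (1982), 27–77.

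[Li] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[MPT] H. Matano, F. Punzo, A. Tesei, *Front propagation for nonlinear diffusion equations on the hyperbolic space*, J. Eur. Math. Soc. 17 (2015), 1199–1227.

[RRR] J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, *Sharp large time behaviour in N-dimensional Fisher-KPP equations*, arXiv:1903.11274.

[SGKM] A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov, A. P. Mikhailov, *Blow-up in Quasilinear Parabolic Equations*, de Gruyter, 1995.

[Si] L. Silvestre, *Hölder estimates for solutions of integro-differential equations like the fractional Laplace*, Indiana Univ. Math. J. 55 (2006), 1155–1174.

[V1] J. L. Vázquez, *The Porous Medium Equation. Mathematical Theory*, Oxford University Press, 2007.

[V2] J. L. Vázquez, *Fundamental solution and long time behavior of the porous medium equation in hyperbolic space*, J. Math. Pures Appl. 104 (2015), 454–484.
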